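\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Prob{{\mathbb P}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Expected number of real zeros for random linear combinations of arbitrary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kac--Rice formula gives the expected number of real zeros of $\sum c_jf_j$ when the $c_j$ are Gaussian. We prove that the same value is correct up to an error $C\delta n$ for \emph{arbitrary} real polynomials $f_j$ of degree at most $n$, and for all independent centered coefficients with unit variance and bounded third moments. Here $\delta$ is the supremum of $|f_j|/(\sum_i f_i^2)^{1/2}$, and the order of the error is optimal. For i.i.d.\ coefficients, the error is $o(n)$ for all families with $\delta\to0$ if and only if the mean is zero and the variance is finite and positive. None of the anti-concentration, growth or derivative conditions of earlier universality theorems is needed. The result extends to polynomial systems in any number of variables, and applies to random orthogonal polynomials for exponential weights and for every measure in the Nevai class. It follows from an estimate in terms of the Frenet curvatures of the curve $(f_j)$, which also covers Kac polynomials, elliptic polynomials and trigonometric sums with arbitrary frequencies.
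\end{abstract}

\section{Introduction}

The first estimates for the number of real zeros of $\sum_{j=0}^nc_jx^j$ with independent random coefficients are due to Bloch and P\'olya \cite{BP} and to Littlewood and Offord \cite{LO}. Kac \cite{Ka} showed that the mean of this number is asymptotic to $(2/\pi)\log n$ for Gaussian coefficients. Other laws proved much harder. Erd\H{o}s and Offord \cite{EO} treated random signs thirteen years later, and Ibragimov and Maslova \cite{IM} eventually reached all centered laws attracted to the normal law. The error term $O(1)$, under a moment of order $2+\eps$, was obtained by H.~Nguyen, O.~Nguyen and Vu \cite{NNV}.

This history has been repeated for other spanning functions: the Gaussian case is a computation, and the general case needs a separate proof for each family. See Tao and Vu \cite{TV} and Flasche and Kabluchko \cite{FK} for Weyl and elliptic polynomials, Angst and Poly \cite{AP} and Flasche \cite{Fl} for trigonometric polynomials, and Angst, Pautrel and Poly \cite{APP} for non-analytic signals. The most general tool is the framework of O.~Nguyen and Vu \cite{NV}, which compares correlation functions of zeros with their Gaussian counterparts. It requires moments of order $2+\eps$ and \emph{delocalization}, meaning that no single term dominates the sum. It also requires growth bounds in the complex plane, bounds on derivatives, and a strong anti-concentration estimate. The last of these is usually the main difficulty in applications. We show that, for the number of real zeros of polynomials, delocalization alone is enough.

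Throughout, $f=(f_0,\dots,f_m)$ is a vector of real analytic functions without common zeros on the set under consideration. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_\infty$ for the largest absolute value of a coordinate. For a random vector $c=(c_0,\dots,c_m)$, let $N(U)$ be the number of distinct zeros of
\begin{equation}\label{1.1}
P(x)=\sum_{j=0}^m c_jf_j(x)=\ip{c}{f(x)}
\end{equation}
in $U\subset\R$, with $N(U)=0$ if $P\equiv0$. We write $\tilde N(U)$ for this number when the $c_j$ are independent standard Gaussians. The Kac--Rice formula, in the geometric form of Edelman and Kostlan \cite{EK}, reads as follows.

\begin{proposition}\label{prop1.1}
Let $\gamma=f/|f|$. For every interval $I$,
\begin{equation}\label{1.2}
\E[\tilde N(I)]=\frac1\pi\int_I|\gamma'|\,dx=\frac1\pi\int_I\frac{\sqrt{|f|^2|f'|^2-\ip{f}{f'}^2}}{|f|^2}\,dx.
\end{equation}
\end{proposition}

Thus the Gaussian mean is determined by the length of the spherical curve $\gamma$. We shall see that the error for other laws is controlled by its higher curvatures.

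\section{Random polynomials in an arbitrary basis}

Our starting point is the case of orthonormal polynomials $f_j=p_j$, $0\le j\le n$. Das \cite{Da} found that Gaussian Legendre sums have about $n/\sqrt3$ real zeros. Lubinsky, Pritsker and Xie proved the same for a broad class of compactly supported measures \cite{LPX1} and for exponential weights \cite{LPX2}, and asked in \cite{LPX2} how far the Gaussian assumption can be relaxed. Coefficients with $2+\eps$ moments were treated by Do, O.~Nguyen and Vu \cite{DNV} for compactly supported measures with sufficiently regular densities, and by Do, Lubinsky, H.~Nguyen, O.~Nguyen and Pritsker \cite{DLNNP} for weights of Freud type. These proofs use detailed information about the $p_j$, and \cite{DLNNP} also uses inverse Littlewood--Offord theory.

\begin{definition}
Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\omega(0)=0$. The coefficients belong to the class $\mathcal C(\omega)$ if they are real and independent, and
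\[
\E c_j=0,\qquad \E c_j^2=1,\qquad \E\big[c_j^2\min(1,t|c_j|)\big]\le\omega(t)\quad\text{for all }t\ge0\text{ and all }j.
\]
\end{definition}

Such an $\omega$ exists whenever the $c_j^2$ are uniformly integrable, and in particular for every i.i.d.\ sequence with mean $0$ and variance $1$. If $\E|c_j|^{2+\eps}\le L$ with $0<\eps\le1$, we may take $\omega(t)=Lt^\eps$. We measure delocalization by
\[
\delta(U)=\sup_{x\in U}\frac{\|f(x)\|_\infty}{|f(x)|}.
\]
Our main result is a Berry--Esseen theorem for real zeros.

\begin{theorem}\label{thm2.2}
Let $f_0,\dots,f_m$ be any real polynomials of degree at most $n$, and let $U$ be a union of at most $n$ open intervals, bounded or not, on which they have no common zero. If the coefficients belong to $\mathcal C(\omega)$, then
\begin{equation}\label{2.1}
\big|\E[N(U)]-\E[\tilde N(U)]\big|\le C\,n\,\omega(\delta(U)),
\end{equation}
where $C$ depends only on $\omega$.
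\end{theorem}

With bounded third moments, the error is $Cn\delta(U)$. Neither this rate nor the assumption of finite variance in the definition of $\mathcal C(\omega)$ can be improved.

\begin{proposition}\label{prop2.3}
Let $U=(-1,1)$.

(a) Let the coefficients be independent uniform signs. For every $n$ and every even $l\ge2$ there are polynomials of degree at most $n$ with $\delta(U)\le l^{-1/2}$ and $\E[N(U)]-\E[\tilde N(U)]\ge n/(2\sqrt l)$.

(b) Let the coefficients be i.i.d.\ with infinite variance or with nonzero mean. There are families of polynomials of degree at most $n$ such that $\delta(U)\to0$ and $\E[\tilde N(U)]=n/2$, but $\E[N(U)]=o(n)$.
\end{proposition}

Theorem \ref{thm2.2} is a consequence of a result in which the degree plays no role. Let $f$ be given on an open interval $I$, and let $r$ be the dimension of the span of $f(I)$. The coordinates of
\[
F_k=f\wedge f'\wedge\dots\wedge f^{(k-1)}
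\]
are the Wronskians of $k$ of the functions $f_j$. By analyticity, the zero set $D_k$ of $F_k$ is discrete for $k\le r$. For such $k$ put
\[
\kappa_k=\left|\left(\frac{F_k}{|F_k|}\right)'\right|,\qquad M_k(I)=\#D_k+\frac1\pi\int_I\kappa_k\,dx,
\]
and put $\kappa_k=0$ and $M_k(I)=0$ for $k>r$. Then $\kappa_1=|\gamma'|$, and the higher $\kappa_k$ are the Frenet curvatures of $\gamma$ on the sphere, multiplied by its speed. By Proposition \ref{prop1.1}, $M_k(I)$ is the expected number of zeros of a Gaussian linear combination of the Wronskians of order $k$. It is unchanged by a change of parameter, or by multiplication of $f$ by a function without zeros.

\begin{theorem}\label{thm2.4}
Suppose that $M_k(I)\le\Lambda k^p$ for all $k\ge1$, where $\Lambda\ge1$ and $p\ge0$. Let the coefficients belong to $\mathcal C(\omega)$.

(a) There is a constant $C$, depending only on $\omega$ and $p$, such that
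\begin{equation}\label{2.2}
\left|\E[N(I)]-\frac1\pi\int_I|\gamma'|\,dx\right|\le C\,\Lambda\,\omega(\delta(I)).
\end{equation}
The same holds if only simple zeros are counted.

(b) Along any sequence of such ensembles with $\omega$ and $p$ fixed and $\delta(I)\to0$, we have
\[
\E[h(N(I)/\Lambda)]-\E[h(\tilde N(I)/\Lambda)]\to0
\]
for every Lipschitz function $h$.
\end{theorem}

Part (b) transfers any weak law of large numbers at the scale $\Lambda$ from Gaussian to general coefficients. Since (a) is uniform in $f$, it may be applied on a curve that is itself random. This gives a theorem for systems.

\begin{theorem}\label{thm2.5}
Let $U$ be $\R^d$, an open ball or an open box. For $i=1,\dots,d$, let $f^i$ be a vector of real polynomials in $d$ variables of degree at most $n$, with $0<\|f^i\|_\infty\le\delta|f^i|$ on $U$. Let $c^1,\dots,c^d$ be independent coefficient vectors of class $\mathcal C(\omega)$. Then the number $N(U)$ of nondegenerate solutions in $U$ of the system $\ip{c^i}{f^i(x)}=0$, $1\le i\le d$, and its Gaussian counterpart satisfy
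\[
\big|\E[N(U)]-\E[\tilde N(U)]\big|\le C(\omega,d)\,n^d\,\omega(\delta).
\]
\end{theorem}

We return to orthogonal polynomials. Let $\mu$ be a positive measure on $\R$ with infinite support and finite moments. Its orthonormal polynomials satisfy
\[
xp_j=A_{j+1}p_{j+1}+B_jp_j+A_jp_{j-1},\qquad A_j>0.
\]
Write $N_n$ and $\tilde N_n$ for the zero counts of $P_n=\sum_{j=0}^nc_jp_j$. In the Gaussian case the values of $P_n$ at the zeros of $p_{n+1}$ are independent, by the Christoffel--Darboux formula. Counting sign changes gives $\E[\tilde N_n(\R)]\ge n/2$, so an error $o(n)$ is negligible for every $\mu$. Below, $\mathcal F(C^2)$ is the Levin--Lubinsky class of weights, as in \cite[Definition 2.1]{LPX2}.

\begin{theorem}\label{thm2.6}
Suppose that $A_n$ has a limit in $(0,\infty]$, that $B_n/A_n\to0$, and that for some $q\ge0$ we have $A_j/A_n\to t^q$ whenever $n\to\infty$ and $j/n\to t>0$. For coefficients in $\mathcal C(\omega)$,
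\begin{equation}\label{2.3}
\E[N_n(\R)]=\E[\tilde N_n(\R)]+o(n).
\end{equation}
In particular, if $d\mu=W^2dx$, where $W=e^{-Q}\in\mathcal F(C^2)$ is even and $xQ'(x)/Q(x)\to\alpha\in(1,\infty]$ as $x\to\infty$, then $\E[N_n(\R)]/n\to1/\sqrt3$.
\end{theorem}

The last statement was proved in \cite{DLNNP} for $\alpha<\infty$ under $2+\eps$ moments. Relation \eqref{2.3} also holds on the whole Nevai class $A_n\to1/2$, $B_n\to0$. That class contains pure point and singular continuous measures \cite{To}, and we assume nothing about a density or a scaling limit of the reproducing kernel.

Theorem \ref{thm2.4} remains informative when there is no degree, or when few zeros are real.

\begin{corollary}\label{cor2.7}
For coefficients in $\mathcal C(\omega)$, the following hold with implied constants depending only on $\omega$.

(a) Let $P(x)=\sum_ja_j(c_{2j}\cos\lambda_jx+c_{2j+1}\sin\lambda_jx)$ be a finite sum with $\sum a_j^2=1$ and arbitrary frequencies $\lambda_j\in[0,L]$. For every bounded interval $I$,
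\[
\E[N(I)]=\frac{|I|}\pi\Big(\sum a_j^2\lambda_j^2\Big)^{1/2}+O\big((1+L|I|)\,\omega(\max|a_j|)\big).
\]

(b) If $P(x)=\sum_{j=0}^nc_j\binom nj^{1/2}x^j$, then $\E[N(\R)]=\sqrt n\,\big(1+O(\omega(n^{-1/4}))\big)$.

(c) If $P(x)=\sum_{j=0}^nc_jx^j$, then $\E[N(\R)]=\frac2\pi\log n+O\big(\sum_{1\le 2^i\le n}\omega(2^{-i/2})\big)$.
\end{corollary}

Part (c) recovers the finite variance case of \cite{IM} and the theorem of \cite{NNV}. With three moments, the error in (b) is $O(n^{1/4})$, whereas \cite{TV} gives $O(n^{1/2-\eps})$ for some $\eps>0$.

The question in \cite{LPX2} also mentions laws of infinite variance attracted to the normal law. We do not treat them. By Proposition \ref{prop2.3}(b), any result for such laws must use more about the basis than $\delta\to0$.

\section{Proofs}

The main point is to exclude clusters of zeros without an anti-concentration hypothesis. If $k$ zeros lie on an arc of small curvature, then $c$ is almost orthogonal to an osculating space of dimension $k$. This is very unlikely, whatever the position of that space.

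Several ingredients have classical sources. Lemma \ref{lem3.1} is a quantitative form of P\'olya's generalized Rolle theorem \cite{Po}. Deterministic bounds for intersections with hyperplanes, in terms of the sum of all integral curvatures, are due to Novikov and Yakovenko \cite{NY}. Lemma \ref{lem3.2} uses Esseen's Fourier method \cite{Es}; see \cite{RV} for related small ball estimates for projections. Smoothed versions of Kac's counting formula were combined with Edgeworth expansions in \cite{AP,DNN}.

The letter $C$ denotes positive constants depending only on $\omega$ and $p$, unless stated otherwise. Since $\E[c_j^2;|c_j|\ge1/2]\ge3/4$, we have $\omega(t)\ge\frac34\min(1,t/2)$. Hence $t\le C\omega(t)$ on $[0,1]$, and after replacing $\omega$ by $6\omega$ we may assume that the standard Gaussian vector $G$ belongs to $\mathcal C(\omega)$. Concavity gives $\omega(st)\le(1+s)\omega(t)$.

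Fix $t_0\in(0,1]$ with $\omega(t_0)\le1/4$. The characteristic functions $\psi_j(t)=\E e^{itc_j}$ satisfy
\begin{equation}\label{3.1}
|\psi_j'(t)|\le|t|,\qquad|\psi_j''(t)|\le1,\qquad|\psi_j''(t)+1|\le2\omega(|t|).
\end{equation}
Integrating the last inequality twice, we obtain
\begin{equation}\label{3.2}
|\psi_j(t)|\le e^{-t^2/4},\qquad|t|\le t_0.
\end{equation}
Put $\Psi(z)=\E e^{i\ip cz}=\prod_j\psi_j(z_j)$.

Fix a Schwartz function $\varphi\ge0$ with integral $1$, positive on $[-1,1]$, of the form $\varphi(x)=\int\hat\varphi(\sigma)e^{i\sigma x}d\sigma$ with $\hat\varphi$ supported in $[-t_0/4,t_0/4]$. Let
\[
\varphi_u(x)=u^{-1}\varphi(x/u)=\int\hat\varphi(u\sigma)e^{i\sigma x}\,d\sigma .
\]
If $|a|\ge1$ and $\|a\|_\infty\le u$, then \eqref{3.2} gives $|\Psi(\sigma a)|\le e^{-\sigma^2/4}$ on the support of $\hat\varphi(u\sigma)$. Therefore
\begin{equation}\label{3.3}
\E[\varphi_u(\ip ca)]\le C\qquad\text{and}\qquad\Prob(|\ip ca|\le u)\le Cu .
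\end{equation}
Call a pair of vectors $(a,b)$ \emph{admissible} if $1\le|a|\le2$, $|b|=1$ and $|\ip ab|\le1/2$. For such a pair,
\begin{equation}\label{3.4}
(\sigma^2+\rho^2)/2\le|\sigma a+\rho b|^2\le5(\sigma^2+\rho^2).
\end{equation}
The orthogonal projection onto a subspace $V$ is denoted by $\Pi_V$.

\begin{lemma}\label{lem3.1}
Let $v$ be an analytic curve on an open interval $\Delta$ such that $v,v',\dots,v^{(k-1)}$ are linearly independent at each point. Suppose that its curvatures satisfy $\eps:=\sum_{i\le k}\int_\Delta\kappa_i[v]\le1$. Then there are a subspace $V$ of dimension $k$ and curves $b_1,\dots,b_k$ with $\sum_i\int_\Delta|b_i'|\le4\eps$ that have the following property. For every vector $y$ such that $\ip yv$ has at least $k$ zeros in $\Delta$,
\begin{equation}\label{3.5}
|\Pi_Vy|\le\sum_{i=1}^k\int_\Delta|\ip y{b_i'}| .
\end{equation}
If the span of $v(\Delta)$ has dimension $k$, then $\ip yv\equiv0$ for every such $y$.
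\end{lemma}

\begin{proof}
Let $e_1(s),\dots,e_k(s)$ be the Gram--Schmidt orthonormalization of $v,\dots,v^{(k-1)}$, and let $V_i(s)$ be the span of its first $i$ vectors. For $l<i$ we have $e_l'\in V_i$. Differentiating $E_i=e_1\wedge\dots\wedge e_i$, we see that $\kappa_i=|E_i'|$ is the length of the component of $e_i'$ normal to $V_i$. It is positive for $i<k$.

Fix $s_0\in\Delta$ and put $V_i^0=V_i(s_0)$. The projection $V_i(s)\to V_i^0$ has determinant $\ip{E_i(s)}{E_i(s_0)}\ge\cos1>1/2$. Its singular values are at most $1$, so all of them exceed $1/2$. Hence there is a unique $b_i(s)\in V_i(s)$ whose projection onto $V_i^0$ is $e_i(s_0)$, and $|b_i|\le2$. Moreover $b_i\notin V_{i-1}$, because $b_i$ projects to zero in $V_{i-1}^0$ and that projection is injective on $V_{i-1}$.

The derivative $b_i'$ is orthogonal to $V_i^0$, and its component normal to $V_i$ has length $|\ip{b_i}{e_i}|\kappa_i\le2\kappa_i$. The largest angle between $V_i$ and $V_i^0$ is less than $\pi/3$, so $|b_i'|\le4\kappa_i$. For $i<k$, the vector $b_i'$ is nonzero and lies in $V_{i+1}\cap(V_i^0)^\perp$, which is the line spanned by $b_{i+1}$. Thus $b_i'=w_ib_{i+1}$, where $w_i$ has no zeros.

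The function $\ip y{b_1}$ has the same zeros as $\ip yv$. By Rolle's theorem, each $\ip y{b_i}$ with $i\le k$ has a zero in $\Delta$. Since $b_i(s_0)=e_i(s_0)$, it follows that $|\ip y{e_i(s_0)}|\le\int_\Delta|\ip y{b_i'}|$. This proves \eqref{3.5} with $V=V_k^0$. If $v(\Delta)$ spans a space of dimension $k$, then $b_k$ is constant, and we conclude successively that $\ip y{b_k},\dots,\ip y{b_1}$ vanish identically.
\end{proof}

\begin{lemma}\label{lem3.2}
Let $(a,b)$ be admissible, with $\|a\|_\infty\le u$ and $\|b\|_\infty\le v$, and let
\[
\mathcal A=\{|\ip ca|\le u,\ |\ip cb|\le v\}.
\]
For every vector $w$ and every subspace $V$ of dimension $k\ge1$,
\[
\Prob(\mathcal A)\le Cuv,\qquad\E[\mathbf 1_{\mathcal A}\ip cw^2]\le Cuv|w|^2,\qquad\Prob(\mathcal A,\ |\Pi_Vc|\le1)\le Cuv\,e^{-k/C}.
\]
\end{lemma}

\begin{proof}
We have $\mathbf 1_{\mathcal A}\le Cuv\,\varphi_u(\ip ca)\varphi_v(\ip cb)$. Hence, for every integrable $H\ge0$,
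\begin{equation}\label{3.6}
\E[\mathbf 1_{\mathcal A}H]\le Cuv\iint_{\|z\|_\infty\le t_0/2}\big|\E[He^{i\ip cz}]\big|\,d\sigma\,d\rho,\qquad z=\sigma a+\rho b.
\end{equation}
For $H=1$ the integrand is at most $e^{-|z|^2/4}$. For $H=\ip cw^2$ it is the modulus of the second derivative of $\Psi$ along $w$. By \eqref{3.1} and \eqref{3.2}, this is at most
\[
C\Big(\sum_jw_j^2+\Big(\sum_j|w_jz_j|\Big)^2\Big)e^{-|z|^2/4}\le C|w|^2(1+|z|^2)e^{-|z|^2/4}.
\]
Together with \eqref{3.4}, these bounds prove the first two assertions.

For the third, let $\eta=t_0/4$, let $y$ be a standard Gaussian vector in $V$, and take
\[
H=e^{-\eta^2|\Pi_Vc|^2/2}=\E_y\,e^{i\eta\ip cy}.
\]
The integrand in \eqref{3.6} is then $|\E_y\Psi(z+\eta y)|$. The function
\[
T(z)=\Big(\sum_j\min\big(|z_j|,(t_0-|z_j|)_+\big)^2\Big)^{1/2}
\]
is $1$-Lipschitz, and $|\Psi|\le e^{-T^2/4}$ everywhere by \eqref{3.2}. The coordinates $y_j$ have variances at most $1$, with sum $k$. Therefore
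\[
\E[T(\eta y)^2]\ge\eta^2\sum_j\E[y_j^2;|y_j|\le2]\ge\eta^2k/2.
\]
Gaussian concentration gives $\Prob(T(\eta y)\le\eta\sqrt k/4)\le Ce^{-k/C}$. So the integrand is at most $\E H=\E_y\Psi(\eta y)\le Ce^{-k/C}$.

On the other hand, $T(z)=|z|$ in the domain of integration, so $T(z+\eta y)^2\ge|z|^2/2-\eta^2|y|^2$. The integrand is therefore also at most $e^{-|z|^2/8}\,\E e^{\eta^2|y|^2/4}\le e^{k-|z|^2/8}$. We use the first bound for $\sigma^2+\rho^2\le64k$ and the second elsewhere, and find that the integral is at most $Ce^{-k/C}$. It remains to note that $H\ge1/e$ when $|\Pi_Vc|\le1$.
\end{proof}

\begin{lemma}\label{lem3.3}
Let $(a,b)$ be admissible, $\|a\|_\infty\le u$, and $\beta=\sum_j|b_j|^3$. Then
\[
\Big|\E\big[\varphi_u(\ip ca)|\ip cb|\big]-\E\big[\varphi_u(\ip Ga)|\ip Gb|\big]\Big|\le C\big(\omega(u)+\omega(\beta)\big).
\]
\end{lemma}

\begin{proof}
We use the identity $|y|=\pi^{-1}\int_\R(1-\cos\rho y)\rho^{-2}d\rho$. Put $R=t_0/(18\beta)$. By \eqref{3.3}, the range $|\rho|>R$ contributes at most $C/R\le C\omega(\beta)$ to each expectation. With $z=\sigma a+\rho b$ and $\Theta(\sigma,\rho)=\Psi(z)-e^{-|z|^2/2}$, the remaining difference is
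\begin{equation}\label{3.7}
\frac1\pi\int\hat\varphi(u\sigma)\int_{-R}^R\frac{\Theta(\sigma,0)-\frac12\Theta(\sigma,\rho)-\frac12\Theta(\sigma,-\rho)}{\rho^2}\,d\rho\,d\sigma .
\end{equation}
Let $|\sigma|\le t_0/(4u)$ and $|\rho|\le R$. If $|\rho b_j|>t_0/2$, then $|z_j|\le\frac32|\rho b_j|$. The sum of $z_j^2$ over these indices is thus at most $\frac92|\rho|^3\beta/t_0\le\rho^2/4$. All other indices have $|z_j|\le t_0$. Consider any product over $j$ whose $j$th factor is either $\psi_j(z_j)$ or $e^{-z_j^2/2}$, with at most three factors omitted. By \eqref{3.2} and \eqref{3.4}, its modulus is at most $Ce^{-(\sigma^2+\rho^2)/16}$.

Write $\Theta=\sum_jd_j(z_j)\Psi_j$, where
\[
d_j(t)=\psi_j(t)-e^{-t^2/2},\qquad\Psi_j=\prod_{i<j}\psi_i(z_i)\prod_{i>j}e^{-z_i^2/2}.
\]
By \eqref{3.1}, for $l=0,1,2$,
\[
|d_j^{(l)}(t)|\le4|t|^{2-l}\omega(|t|),\qquad|\partial_\rho^l\Psi_j|\le C(1+|z|^2)e^{-(\sigma^2+\rho^2)/16}.
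\]
With $m_j=\max(|a_j|,|b_j|)$ we have $|z_j|\le(|\sigma|+|\rho|)m_j$. Consequently
\[
|\Theta|+|\partial_\rho^2\Theta|\le C\eps\,e^{-(\sigma^2+\rho^2)/20},\qquad\eps:=\sum_jm_j^2\,\omega(m_j).
\]
The numerator in \eqref{3.7} is therefore at most $C\eps e^{-\sigma^2/20}\min(1,\rho^2)$, and \eqref{3.7} is $O(\eps)$. Finally, Jensen's inequality with the weights $b_j^2$ gives $\eps\le4\omega(u)+\omega(\beta)$.
\end{proof}

Now assume the hypotheses of Theorem \ref{thm2.4}, and write $\delta=\delta(I)$. We may suppose that $r\ge2$, since otherwise $N(I)=\tilde N(I)=0$. The measure
\[
d\lambda=\sum_{k\ge1}k^{-p-2}\kappa_k\,dx
\]
satisfies $\lambda(I)\le6\Lambda$, and has positive density off the finite set $D_2$. Call a compact interval $J\subset I\setminus D_2$ \emph{short} if $\lambda(J)\le1/4$.

Let $J$ be short, let $\theta$ be a point of $\gamma(J)$, and put $g=\gamma/\ip\gamma\theta$ on $J$. The arc $\gamma(J)$ has length at most $1/4$. Hence $g$ is a regular curve of length at most $1$ in the hyperplane $\theta+\theta^\perp$, with $|g-\theta|\le\tan(1/4)$ and $\|g\|_\infty\le2\delta$. We parametrize $J$ by the arclength $s$ of $g$, and set
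\[
\tau=g'(s),\qquad Z(s)=\ip c{g(s)}.
\]
Then $Z$ and $P$ have the same zeros in $J$, and $(g(s),\tau(s))$ is admissible for every $s$.

We need the curvatures of $\tau$, whose span has dimension $r-1$. Contraction with $\theta$ is a linear map of norm at most $1$, and it takes $g\wedge g'\wedge\dots\wedge g^{(k)}$ to $\tau\wedge\dots\wedge\tau^{(k-1)}$. The length of the image of $F_{k+1}/|F_{k+1}|$ equals that of the projection of $\theta$ onto the span of $f,\dots,f^{(k)}$, which is at least $\ip\gamma\theta>1/2$. Therefore, for $k\le r-1$, the vector $\tau\wedge\dots\wedge\tau^{(k-1)}$ vanishes exactly on $D_{k+1}$, and $\kappa_k[\tau]\,ds\le2\kappa_{k+1}\,dx$. For every interval $\Delta\subset J$ we obtain
\begin{equation}\label{3.8}
\sum_{i\le k}\int_\Delta\kappa_i[\tau]\,ds\le2(k+1)^{p+2}\lambda(\Delta),\qquad\int_\Delta|\tau'|\,ds\le C\lambda(\Delta).
\end{equation}

Let $S(u)$ be the number of points of $J$ with $|Z|\le u$ that are critical points of $Z$ or endpoints of $J$. Put $S(u)=0$ if $Z$ is constant. Also put
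\[
D^j=D_{\min(j^2+1,\,r)},\qquad e(J)=1+\sum_{j\ge1}2^{-j}\,\#(D^j\cap J).
\]
The next estimate replaces the anti-concentration hypothesis of earlier work.

\begin{lemma}\label{lem3.4}
For every short interval $J$ and every $u\ge\delta$, we have $\E[S(u)]\le Cu\,e(J)$.
\end{lemma}

\begin{proof}
The endpoints contribute at most $Cu$, by \eqref{3.3}. All subintervals below are closed on the left and open on the right, and $|B|$ denotes length in the parameter $s$.

\emph{Blocks.} Going from left to right, cut $J$ into finitely many blocks $B$ with $|B|\lambda(B)=\delta$, except that the last block has $|B|\lambda(B)\le\delta$. If $B$ is not the last block, the mean of $\tau=g'$ over $B$ has all coordinates bounded by $4\delta/|B|=4\lambda(B)$. By \eqref{3.8}, it follows that $\|\tau\|_\infty\le v_B:=C\lambda(B)$ on $B$. For the last block put $v_B=1$. In all cases
\begin{equation}\label{3.9}
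\|\tau\|_\infty\le v_B\ \text{ on }B,\qquad\lambda(B)\le v_B,\qquad\sum_Bv_B\le C.
\end{equation}

\emph{Cells.} Fix $j_0=j_0(p)\ge1$ such that $2(j^2+1)^{p+2}2^{-j}\le2^{-3j/4}$ for $j\ge j_0$. For such $j$, cut $B$ into $2^j$ intervals of equal $\lambda$-measure, and cut these again at the points of $D^j$. The resulting intervals are the cells of generation $j$. These partitions are deterministic and nested, and the $j$th one has at most $2^j+\#(D^j\cap B)$ cells.

Call a cell $\Delta$ of generation $j$ \emph{tame} if
\[
\int_\Delta|Z''|\,ds\le\lambda(B)\quad\text{and}\quad Z'\text{ has fewer than }j^2\text{ zeros in the interior of }\Delta.
\]
Let $\mathcal W_\Delta$ be the event that $Z$ is nonconstant and $\Delta$ is not tame. By \eqref{3.8}, Lemma \ref{lem3.1} applies to $\tau$ on the interior of $\Delta$, with $k=\min(j^2,r-1)$ and $\eps\le2^{-3j/4}$. If $k=r-1$, the condition on zeros holds whenever $Z$ is nonconstant. Otherwise $k=j^2$, and we may use \eqref{3.5}. Thus $\mathcal W_\Delta$ implies one of the following:
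\[
\int_\Delta|\ip c{\tau'}|\,ds>\lambda(B),\qquad\sum_i\int_\Delta|\ip c{b_i'}|\,ds>1,\qquad|\Pi_Vc|\le1.
\]
Here $\int_\Delta|\tau'|\le C2^{-j}\lambda(B)$. The last two alternatives are needed only if $k=j^2$, and then $\sum_i\int_\Delta|b_i'|\le4\cdot2^{-3j/4}$ and $\dim V=j^2$.

For $s\in B$ let
\[
\mathcal A_s=\{|Z(s)|\le2u,\ |Z'(s)|\le v_B\}.
\]
Lemma \ref{lem3.2} applies to this event, by \eqref{3.9}. For the first two alternatives we use its second estimate, together with Minkowski's integral inequality and Chebyshev's inequality. For the third we use its third estimate. The result is
\begin{equation}\label{3.10}
\Prob(\mathcal A_s)\le Cuv_B,\qquad\Prob(\mathcal A_s\cap\mathcal W_\Delta)\le Cuv_B\big(2^{-2j}+2^{-3j/2}+e^{-j^2/C}\big)\le Cuv_B2^{-3j/2}.
\end{equation}

\emph{Counting.} Suppose that $Z$ is nonconstant. Then $Z'$ has finitely many zeros in $J$, and all cells of sufficiently high generation are tame. Assign each critical point with $|Z|\le u$ to the first tame cell that contains it. A cell $\Delta$ of generation $j$ receives at most $j^2$ points. If it receives any, then throughout $\Delta$,
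\[
|Z'|\le\lambda(B)\le v_B\qquad\text{and}\qquad|Z|\le u+|B|\lambda(B)\le2u.
\]
So $\mathcal A_s$ occurs at the left endpoint $s$ of $\Delta$. Moreover, either $j=j_0$ or the parent of $\Delta$ is not tame. By \eqref{3.10}, the expected number of assigned points in $B$ is at most
\[
Cuv_B\sum_{j\ge j_0}j^2\big(2^j+\#(D^j\cap B)\big)2^{-3j/2}.
\]
Summation over $B$, using \eqref{3.9}, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.4}]
Let $J$ be short. Let $N_J$ count the zeros of $Z$ in $J$, with or without the multiple zeros, and with or without either endpoint. Put
\[
K_u(J)=\int_J\varphi_u(Z)|Z'|\,ds=\int_\R\varphi_u(y)\,\#\{s\in J:Z(s)=y\}\,dy.
\]
If $Z$ is constant, then $N_J=K_u(J)=0$. Otherwise its critical points cut $J$ into open intervals of strict monotonicity. On each of them, $Z=0$ and $Z=y$ have equally many solutions unless $|Z|\le|y|$ at one of its ends. Hence $|N_J-\#\{Z=y\}|\le3S(|y|)$ for almost every $y$. Lemma \ref{lem3.4} gives, for $u\ge2\delta$,
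\begin{equation}\label{3.11}
\E|N_J-K_u(J)|\le Ce(J)\int\varphi_u(y)(|y|+\delta)\,dy\le Cu\,e(J).
\end{equation}
The same holds for the Gaussian quantities $\tilde N_J$ and $\tilde K_u(J)$.

Next we show that the tangent vector is delocalized on average. Let $\beta(s)=\sum_j|\tau_j(s)|^3$. Integration by parts and \eqref{3.8} yield
\begin{equation}\label{3.12}
\int_J\beta\,ds=\Big[\sum_jg_j\tau_j|\tau_j|\Big]_{\partial J}-2\int_J\sum_jg_j|\tau_j|\tau_j'\,ds\le4\delta+4\delta\int_J|\tau'|\,ds\le C\delta .
\end{equation}
Apply Lemma \ref{lem3.3} to $(g(s),\tau(s))$ and integrate in $s$. Since $|J|\le1$ and $\omega$ is concave,
\begin{equation}\label{3.13}
\big|\E K_{2\delta}(J)-\E\tilde K_{2\delta}(J)\big|\le C\omega(2\delta)+C\omega\Big(\int_J\beta\,ds\Big)\le C\omega(\delta).
\end{equation}

Choose a compact interval in each of the at most $C\Lambda$ components of $I\setminus D_2$. Their union can be cut into at most $C\Lambda$ short intervals. Since $\#D^j\le\Lambda(j^2+1)^p$, these satisfy $\sum_Je(J)\le C\Lambda$. Sum \eqref{3.11} with $u=2\delta$ and \eqref{3.13} over them, and let the compact intervals exhaust the components. Each point of $D_2$ is a zero with probability at most $C\delta$, by \eqref{3.3}. Part (a) now follows from Proposition \ref{prop1.1}.

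For (b), fix $u\in(0,1)$ and assume $2\delta\le u$. By (a), the compact intervals can be chosen to miss at most $Cu\Lambda$ zeros in expectation, for both laws. Let
\[
Y=\frac1\Lambda\sum_J\int_J\varphi_u(Z)\min(|Z'|,u^{-2})\,ds,
\]
and define $\tilde Y$ in the same way for $G$. From \eqref{3.11} and $\E[(Z')^2]=1$ we get $\E|N(I)/\Lambda-Y|\le Cu$, and likewise for $\tilde Y$. Both $Y$ and $\tilde Y$ lie in $[0,Cu^{-3}]$.

The moment $\E[Y^l]$ is an integral, against a measure of bounded mass, of the expectation of a fixed bounded Lipschitz function of the $2l$ linear forms $\ip c{g(s_i)}$, $\ip c{\tau(s_i)}$. As $\delta\to0$, we have $\|g\|_\infty\to0$ uniformly, and $\|\tau\|_\infty\to0$ in measure with respect to $ds/\Lambda$, by \eqref{3.12}. Lindeberg's theorem gives $\E[Y^l]-\E[\tilde Y^l]\to0$ for every $l$. Polynomial approximation then gives $\E[h(Y)]-\E[h(\tilde Y)]\to0$. Let $u\to0$.
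\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
A Wronskian of order $k$ has degree at most $kn$. Hence $\sum_IM_k(I)\le kn$, where $I$ runs over the components of $U$. Apply Theorem \ref{thm2.4} on each component with $p=3$ and $\Lambda_I=1+\sum_kk^{-3}M_k(I)$. Since $\sum_I\Lambda_I\le3n$, we obtain \eqref{2.1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.3}]
Let $T_n$ be the Chebyshev polynomial. For (a), let $f$ consist of $l$ copies of the constant $l^{-1/2}$, and of $\eps T_n$ with $\eps=l^{-1/2}/10$. The first $l$ signs have sum zero with probability at least $(2l)^{-1/2}$, and then $N(U)=n$. The Gaussian polynomial has a zero in $U$ with probability at most $\eps$.

For (b), let $f$ consist of $n$ copies of $n^{-1/2}T_n$ and $l\ge n$ copies of $l^{-1/2}$. Then $\delta(U)\le n^{-1/2}$ and $P=XT_n+Y$, where $X$ and $Y$ are normalized sums of $n$ and $l$ coefficients. There are $n$ zeros in $U$ if $|Y|<|X|$, and none if $|Y|>|X|$. Thus $\E[\tilde N(U)]=n/2$. For the given law, $|Y|\to\infty$ in probability as $l\to\infty$. For finite variance this follows from the law of large numbers. For infinite variance it holds because the concentration function of a sum of $l$ terms is $o(l^{-1/2})$, see \cite{Es}. Choose $l$ so large that $\Prob(|Y|\le|X|)\le1/n$.
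\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.5}]
Constants in this proof may depend on $d$. We replace the coefficient vectors by Gaussian ones, one at a time. It suffices to fix $d-1$ arbitrary polynomials $R_1,\dots,R_{d-1}$ of degree at most $n$, and to compare the two laws of the remaining polynomial $P=\ip cf$.

Let $\Gamma$ be the set of common zeros of the $R_i$ in $U$ at which their gradients are independent. This is an analytic curve, and the nondegenerate solutions of the system are the simple zeros of $P|_\Gamma$. The set $\Gamma$ is defined by boundedly many polynomial sign conditions of degree at most $Cn$. By the Oleinik--Petrovsky--Thom--Milnor bound \cite[Chapter 7]{BPR}, it has at most $Cn^d$ components. Each component is an orbit of the vector field
\[
Xq=\det(\nabla R_1,\dots,\nabla R_{d-1},\nabla q).
\]
Remove one point from each closed orbit. By \eqref{3.3}, this changes the expected counts by at most $C\delta n^d$. Each component is now parametrized by an open time interval $I$.

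The Wronskians of order $k$ along all the components are restrictions of the polynomials $\det(X^{i-1}f_{j_l})_{i,l\le k}$, of degree at most $dk^2n$. Let $H$ be a linear combination of them. Near a point of $\Gamma$, the complex zero set of the $R_i$ is the complexification of $\Gamma$. An isolated zero of $H|_\Gamma$ is therefore an isolated complex solution of $R_1=\dots=R_{d-1}=H=0$. B\'ezout's inequality gives $\sum_IM_k(I)\le dk^2n^d$.

Apply Theorem \ref{thm2.4}(a) for simple zeros, with $p=4$ and $\Lambda_I=1+\sum_kk^{-4}M_k(I)$. Since $\sum_I\Lambda_I\le Cn^d$, one replacement changes the expectation by at most $Cn^d\omega(\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.6}]
Write $f(x)=(p_0(x),\dots,p_n(x))$ and fix $\eta>0$.

\emph{Delocalization.} We claim that there is $j_1$ such that
\begin{equation}\label{3.14}
|p_j(x)|\le\eta|f(x)|\qquad\text{for }j_1\le j\le n,\ |x|\le2A_n.
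\end{equation}
This is a variant of a theorem of Nevai, Totik and Zhang \cite{NTZ}, and we use a compactness argument in the spirit of \cite{BLS}. Suppose that \eqref{3.14} fails along a sequence with $j\to\infty$. Pass to a subsequence along which $n-j\to L\in[0,\infty]$, $x/A_j\to t\in[-\infty,\infty]$, and $p_{j+i}(x)/|f(x)|\to y_i$ for all integers $i\le L$. Then $\sum y_i^2\le1$ and $y_0\ne0$. If $L<\infty$, then $|t|\le2$. If $L=\infty$, then $t$ is finite by the recurrence at index $j$. In both cases $y_{i+1}+y_{i-1}=ty_i$ for $i<L$. This equation has no nonzero solution in $\ell^2(\mathbb Z)$, and for $|t|\le2$ it has none that is square summable at $-\infty$. The contradiction proves \eqref{3.14}.

Now consider $j<j_1$. If $A_n\to\infty$, we use that $p_j(x)/p_{j_1}(x)\to0$ as $|x|\to\infty$. If $A_n\to A<\infty$, the compact sets
\[
\Big\{|x|\le3A:\ \max_{j<j_1}|p_j(x)|\ge\eta|f(x)|\Big\}
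\]
decrease with $n$. On their intersection, $\mu(\{x\})=1/\sum_{j\ge0}p_j(x)^2$ is bounded below, so the intersection is finite. In either case there is a finite set $E$ such that, for each compact $K\subset[-1,1]\setminus E$, we have $\delta(2A_nK)\le\eta$ for large $n$.

\emph{Complex zeros.} By \cite{KVA}, the zeros of $p_{n+1}(2A_ns)$ have a limit distribution $\nu$, which is the average over $t\in(0,1)$ of the arcsine laws on $[-t^q,t^q]$. It has no atoms. We show that the zeros of $P_n(2A_ns)$ have the same limit distribution in probability.

For nonreal $s$, put $z=2A_ns$ and $R_n(s)=P_n(z)/p_{n+1}(z)$. The recurrence says that $(z-\mathcal J)f(z)=(0,\dots,0,A_{n+1}p_{n+1}(z))$, where $\mathcal J$ is a real symmetric matrix. Hence
\begin{equation}\label{3.15}
|f(z)|\le A_{n+1}|p_{n+1}(z)|/|\operatorname{Im}z|,
\end{equation}
and $\E|R_n(s)|^2$ is bounded in $n$.

Fix $l$. By \eqref{3.15} for smaller degrees and the recurrence, the ratios $|p_{j+1}(z)/p_j(z)|$ with $n-l\le j\le n$ are bounded as $n\to\infty$. So the last $l$ coefficients $c_j$ enter $R_n(s)$ with factors bounded away from zero. By \eqref{3.2}, there is $\eps>0$ such that no $c_j$ lies in an interval of length $\eps$ with probability exceeding $1-\eps$. The Kolmogorov--Rogozin inequality \cite{Es}, applied to the real or the imaginary part, gives $\eps_l>0$ such that $\Prob(|R_n(s)|\le\eps_l)\le Cl^{-1/2}$ for large $n$. As $l$ is arbitrary,
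\[
h_n(s):=n^{-1}\log|R_n(s)|\to0\quad\text{in probability}.
\]
Up to an additive constant, $nh_n$ is a sum of at most $2n+1$ functions $\pm\log(|s-w|/(1+|w|))$, and these are uniformly bounded in $L^2$ on each disc. By Fubini's theorem, $h_n\to0$ in measure on each disc, in probability. Thus the constants in $h_n$ are bounded with probability tending to one, and $h_n\to0$ in $L^1_{\rm loc}$ in probability. Taking Laplacians proves the assertion about zeros.

\emph{Conclusion.} Choose a finite union $U$ of open intervals, with closure in $[-1,1]\setminus E$ and $\nu(U)>1-\eta$. For both laws, the expected number of real zeros outside $2A_nU$ is at most $(\eta+o(1))n$. On $2A_nU$, the two expectations differ by at most $Cn\omega(\eta)$ for large $n$, by Theorem \ref{thm2.2}. Letting $\eta\to0$ proves \eqref{2.3}.

For the exponential weights in the statement, $B_n=0$. Also $A_n/a_n\to1/2$, where $a_n\to\infty$ are the Mhaskar--Rakhmanov--Saff numbers \cite[Chapters 1 and 15]{LL}. They are defined by $\chi(a_n)=n$, where
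\[
\chi(a)=\frac2\pi\int_0^1\frac{atQ'(at)}{\sqrt{1-t^2}}\,dt
\]
is increasing. If $\alpha<\infty$, then $\chi$ is regularly varying of index $\alpha$. If $\alpha=\infty$, then $\chi(ta_n)/n\le ta_nQ'(ta_n)/n\to0$ for each $t\in(0,1)$. Both facts are contained in \cite[Remark 3.3 and the proof of Lemma 3.2]{LPX2}. Hence our hypotheses hold with $q=1/\alpha$, and $\E[\tilde N_n(\R)]/n\to1/\sqrt3$ by \cite[Theorem 2.2]{LPX2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.7}]
Suppose that $f'=Xf$ for a constant matrix $X$. Then all the sets $D_k$ are empty. In the notation of the proof of Lemma \ref{lem3.1}, $\kappa_k$ is the length of the component of $Xe_k$ normal to $V_k$. When we split an interval below, the points of division are handled by \eqref{3.3}.

In (a), $X$ has norm at most $L$. So $\kappa_k\le L$, and Theorem \ref{thm2.4} applies with $\Lambda=1+L|I|$.

In (b), put $x=\tan t$, so that $\gamma_j=\binom nj^{1/2}\sin^jt\,\cos^{n-j}t$. Then $\gamma'=X\gamma$, where $X$ is skew-symmetric and tridiagonal, with $X_{j,j-1}=\sqrt{j(n-j+1)}$. The curvatures are constant in $t$, and evaluation at $t=0$ gives $\kappa_k=\sqrt{k(n-k+1)}$. The set where $2^i\le1+\sqrt n\,|\sin2t|<2^{i+1}$ consists of at most four intervals. On each of them $M_k\le C2^i\sqrt k$, and $\delta^2\le C2^{-i}$ by the standard bound on binomial probabilities. The total error is at most
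\[
C\sum_{1\le2^i\le2\sqrt n}2^i\omega(2^{-i/2})\le C\sqrt n\,\omega(n^{-1/4}).
\]

In (c), the substitutions $x\mapsto-x$ and $x\mapsto1/x$ reduce matters to $0<x<1$. Here $(Xv)_j=jv_{j-1}$, and $V_{k+1}$ consists of the vectors $(R(j)x^j)_{j\le n}$ with $\deg R\le k$. By the Cauchy--Schwarz inequality,
\[
\kappa_k=|\ip{Xe_k}{e_{k+1}}|\le1+\max_{\deg R\le k}\frac{\sum_{j\le n}jR(j)^2x^{2j}}{\sum_{j\le n}R(j)^2x^{2j}},\qquad k\le n.
\]
The quotient is at most $n$, so it can only increase when the terms with $j>n$ are added to both sums. Its maximum then becomes the largest eigenvalue of the Meixner--Jacobi matrix of order $k+1$. That matrix has diagonal entries $(j+(j+1)x^2)/(1-x^2)$ and off-diagonal entries $jx/(1-x^2)$, where $j\le k$. Hence $\kappa_k\le Ck\min(n,(1-x)^{-1})$. Cut $(0,1)$ at the points $1-2^{-i}$ with $2^i\le n$. On the interval beginning at $1-2^{-i}$ we have $M_k\le Ck$ and $\delta^2\le C2^{-i}$. Now (c) follows from Theorem \ref{thm2.4} and the Gaussian asymptotic $\frac2\pi\log n+O(1)$, see \cite{EK}.
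\end{proof}

\end{document}
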